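\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\K}{\mathcal{K}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\cst}{C$^*$}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Free products amalgamated over a subbundle]
{Free products of C$^*$-bundles amalgamated over a subbundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when the full free product of two unital continuous \cst-bundles, amalgamated over an arbitrary common subbundle, is continuous. Over a perfect base space, a separable subbundle gives a continuous product for all choices of the factors if and only if its fibres have finite and locally constant dimension. Reduced amalgamated free products are always continuous, even when the conditional expectations degenerate on some fibres.
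\end{abstract}

\maketitle

\section{Introduction}
Whether a \cst-algebraic construction preserves the continuity of bundles is often governed by a structural property of the algebras involved. For minimal and maximal tensor products, Kirchberg and Wassermann showed that these properties are exactness and nuclearity (\cite{KiWa}). Blanchard considered in \cite{Bl} the free products of two unital continuous \cst-bundles $A_1,A_2$ over a compact Hausdorff space $X$, amalgamated over the central subalgebra $C(X)$. He proved that the full product is always continuous (\cite[Thm.~3.7]{Bl}). He also proved that the reduced product is continuous if $A_1$ is exact and the chosen states have faithful GNS representations on every fibre (\cite[Thm.~4.1]{Bl}).

Chirvasitu later gave a different proof of the first theorem, still with amalgam $C(X)$ (\cite[\S 3]{Ch}). The second theorem has been superseded by work on strong convergence. Exactness is not needed, by results of Skoufranis and Pisier (\cite{Sk}, \cite{Pi2}; see \cite{Hay} for uniform continuity). Gao and Kunnawalkam Elayavalli allow the amalgam to vary, provided that the conditional expectations are nondegenerate, \textit{i.e.}\ have faithful GNS representations, at each stage and in the limit (\cite[Cor.~1.2]{GaKE}).

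In this paper $C(X)$ is replaced by an arbitrary common subbundle $D$, with $C(X)\subset D\subset A_i$. Our main results concern the full product $A_1\ast_D A_2$. If $X$ is perfect and $D$ is separable and continuous, we prove that the following assertions are equivalent (Theorem~\ref{amalgam}).

\smallskip
\noindent $\alpha$) \textit{The function $x\mapsto\dim D_x$ is finite and locally constant.}

\noindent $\beta$) \textit{The bundle $A_1\ast_D A_2$ is continuous for all continuous bundles $A_1,A_2$ containing $D$.}

\noindent $\gamma$) \textit{The bundle $B\ast_D B$ is continuous for every separable continuous bundle $B\supset D$ with a fibrewise nondegenerate conditional expectation onto $D$.}

\smallskip
The implication $\alpha)\Rightarrow\beta)$ needs no separability and no assumption on $X$. Blanchard's theorem is its case $\dim D_x=1$, and the converse shows that the class of amalgams cannot be enlarged further.

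For an amalgam outside this class, the answer depends on the factors. We show that the next two assertions are always equivalent (Theorem~\ref{criterion}).

\smallskip
\noindent $\alpha'$) \textit{The bundle $A_1\ast_D A_2$ is continuous at the point $x$.}

\noindent $\beta'$) \textit{Let $n\geq1$ and let $a_i\in M_n(A_i)$ be self-adjoint. If the inequalities $(a_1)_y\leq d\leq (a_2)_y$ have a solution $d\in M_n(D_y)$ at points $y$ arbitrarily close to $x$, then $(a_1)_x-\eps\leq d\leq (a_2)_x+\eps$ has a solution $d\in M_n(D_x)$ for every $\eps>0$.}

\smallskip
After some preliminaries in \S\ref{prelim}, we prove these results in \S\ref{full}. There we also characterize, in the manner of \cite{KiWa}, the inclusions $D\subset A$ such that $A\ast_D B$ is continuous for every continuous $B\supset D$ (Theorem~\ref{onesided}). In \S\ref{red} we remove the fibrewise nondegeneracy assumption from the reduced theory. The reduced product of continuous bundles over any $D$ is continuous, and its fibres are the vertex-reduced products of Fima and Germain (Theorem~\ref{redthm}). The case in which all the fibres of the expectations are nondegenerate is essentially the result of \cite{GaKE}, and we do not claim it as new.

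Both products are treated by the same method. Pisier's linearization trick (\cite{Pi1}) reduces the problem to the positivity of sums $a_1+a_2$, and this positivity is then expressed by inequalities in $A_1$ and $A_2$ separately, with unknowns in $D$.

\section{Preliminaries}\label{prelim}
Throughout, $X$ is a compact Hausdorff space. Inclusions and $*$-homomorphisms between unital \cst-algebras are unital, and a map and its matrix amplifications are denoted by the same letter. For a self-adjoint element $a$, we write $\mu(a)$ for the minimum of its spectrum, and $a>t$ means $\mu(a)>t$.

\begin{defi}
In this paper, a \textit{$C(X)$-algebra}, or \textit{bundle}, is a unital \cst-algebra $A$ which contains $C(X)$ in its centre. Its \textit{fibre} at $x$ is $A_x=A/C_x(X)A$, where $C_x(X)=\{f\in C(X): f(x)=0\}$, and $a_x$ is the class of $a\in A$. We call $A$ \textit{continuous} (at $x$) if all the functions $y\mapsto\|a_y\|$ are continuous (at $x$).
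\end{defi}

We use the standard formulas (\cite{Bl1})
\begin{equation}\label{fibrenorm}
\|a_x\|=\inf\{\|fa\| : f\in C(X),\ 0\leq f\leq1,\ f(x)=1\},\qquad \|a\|=\sup_x\|a_x\|.
\end{equation}
Thus $y\mapsto\|a_y\|$ is upper semicontinuous, and $y\mapsto\mu(a_y)$ is lower semicontinuous if $a=a^*$. An inclusion $D\subset A$ of $C(X)$-algebras induces inclusions $D_x\subset A_x$.

If $\omega$ is an ultrafilter on the set $X$ which converges to $x$, upper semicontinuity gives a $*$-homomorphism into the \cst-ultraproduct,
$$\rho_\omega: A_x\to{\textstyle\prod_\omega}A_y,\qquad a_x\mapsto(a_y)_y .$$
The bundle $A$ is continuous at $x$ if and only if all these maps are injective. In that case $M_n(A)$ is continuous at $x$ too, and so is $y\mapsto\mu(a_y)$ for self-adjoint $a\in M_n(A)$.

Let $M$ be a Hilbert $A$-module. We denote by $\L(M)$ its adjointable operators and by $\K(M)$ the ideal generated by the operators $\theta_{\zeta,\eta}=\zeta\langle\eta,\cdot\,\rangle$. The module $M_x=M\ot_AA_x$ consists of the vectors $\zeta_x=\zeta\ot1$, and $\|\zeta_x\|^2=\|\langle\zeta,\zeta\rangle_x\|$. Each $T\in\L(M)$ induces $T(x)=T\ot1\in\L(M_x)$.

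\begin{lem}\label{module}
One has $\|T\|=\sup_y\|T(y)\|$. If $A$ is continuous at $x$, then $y\mapsto\|T(y)\|$ is lower semicontinuous at $x$.
\end{lem}
\begin{proof}
The first assertion follows from $\|T\zeta\|=\sup_y\|T(y)\zeta_y\|$. If $\zeta_x\neq0$, the lower bound $\|(T\zeta)_y\|/\|\zeta_y\|$ for $\|T(y)\|$ is defined near $x$ and continuous at $x$. This gives the second one.
\end{proof}

The next lemma is the linearization trick of \cite{Pi1}.

\begin{lem}\label{lin}
Let $C$ be a unital \cst-algebra generated by \cst-subalgebras $A_1,A_2$, and let $\pi,\pi'$ be $*$-homomorphisms defined on $C$. Suppose that, for all $n$ and all self-adjoint $a_i\in M_n(A_i)$,
$$\pi(a_1+a_2)\geq0\quad\Longrightarrow\quad\pi'(a_1+a_2)\geq0 .$$
Then $\|\pi'(c)\|\leq\|\pi(c)\|$ for all $c\in C$.
\end{lem}
\begin{proof}
Represent $\pi'(C)$ faithfully on a Hilbert space $H$. By assumption, $\pi(c)\mapsto\pi'(c)$ is a well-defined unital completely positive map on the operator system $\pi(A_1+A_2)$. Arveson's theorem extends it to a completely positive map $\Psi:\pi(C)\to\L(H)$. If $u$ is a unitary of $A_1$ or $A_2$, then $\Psi(\pi(u))=\pi'(u)$ is unitary, so $\pi(u)$ lies in the multiplicative domain of $\Psi$. These unitaries generate $\pi(C)$. Hence $\Psi$ is a $*$-homomorphism and $\Psi\circ\pi=\pi'$.
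\end{proof}

For a $C(X)$-algebra $A$, let $\Sigma(A)$ be the set of states of $A$ whose restriction to $C(X)$ is a character. It is weak$^*$ compact, and restriction to $C(X)$ is a continuous map $p:\Sigma(A)\to X$. The set $p^{-1}(x)$ is the state space of $A_x$. The following facts are well known (cf.\ \cite{Bl1}).

\begin{lem}\label{states}
Let $A$ be a continuous $C(X)$-algebra.
\begin{enumerate}
\item[(i)] The map $p:\Sigma(A)\to X$ is open.
\item[(ii)] Suppose that $A$ is separable. Let $s_k\to s$ in $\Sigma(A)$, and assume that the points $y_k=p(s_k)$ are distinct and different from $x=p(s)$. Then there is a unital positive $C(X)$-linear map $\sigma:A\to C(X)$ with $\sigma(a)(y_k)=s_k(a)$ and $\sigma(a)(x)=s(a)$ for all $a$ and $k$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Take $\varphi\in p^{-1}(x)$ and self-adjoint $b_1,\dots,b_m\in A$, and put $v=(\varphi(b_j))_j\in\R^m$. The Euclidean distance from $v$ to the compact convex set $\{(\psi(b_j))_j:\psi\in p^{-1}(y)\}$ is
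$$\max_{t\in\R^m,\ |t|\leq1}\Bigl[\mu\Bigl(\sum_jt_j(b_j)_y\Bigr)-\sum_jt_jv_j\Bigr].$$
This is a continuous function of $y$ which vanishes at $x$. So $p$ maps each basic neighbourhood of $\varphi$ onto a neighbourhood of $x$.

(ii) The state space of $A$ embeds affinely and homeomorphically in $\ell^2(\N)$. By (i), $y\mapsto p^{-1}(y)$ is then a lower semicontinuous map from $X$ to the nonempty closed convex subsets of a Banach space. Michael's theorem (\cite{Mi}) states that a continuous selection of such a map over a closed subset of $X$ extends continuously to $X$. Apply it to the closed set $\{x,y_1,y_2,\dots\}$.
\end{proof}

\section{The full amalgamated free product}\label{full}
Let $D\subset A_1$ and $D\subset A_2$ be inclusions of unital \cst-algebras. The full product $P=A_1\ast_DA_2$ is the universal \cst-algebra for pairs of representations of $A_1$ and $A_2$ which agree on $D$ (\cite{Ped}). We first describe the order structure of the subspace $A_1+A_2$ of $P$.

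Call two states $\varphi_1$ of $M_n(A_1)$ and $\varphi_2$ of $M_n(A_2)$ \textit{compatible} if they agree on $M_n(D)$. The following lemma is a special case of the extension theorem of Davidson and Kakariadis (\cite{DaKa}; the back-and-forth argument also appears in \cite{ADEL}).

\begin{lem}\label{glue}
Two compatible states extend to a common state of $M_n(P)$.
\end{lem}
\begin{proof}
Let $K_0$ be the GNS space of the common restriction of $\varphi_1,\varphi_2$. As a representation of $M_n(D)$, the GNS space of $\varphi_i$ decomposes as $K_0\oplus L_i^1$, with the same cyclic vector. Any representation of a \cst-subalgebra is a direct summand of the restriction of a representation of the whole algebra. We can therefore choose inductively representations $L_i^2,L_i^3,\dots$ of $M_n(D)$ such that $L_i^m\oplus L_i^{m+1}$ extends to a representation of $M_n(A_{i+m})$, the index $i+m$ being read modulo $2$. Put $K=K_0\oplus\bigoplus_{i,m}L_i^m$. For $\{j,k\}=\{1,2\}$, the grouping
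$$K=(K_0\oplus L_j^1)\oplus\bigoplus_{m\geq1}(L_j^{2m}\oplus L_j^{2m+1})\oplus\bigoplus_{m\geq1}(L_k^{2m-1}\oplus L_k^{2m})$$
makes $K$ a representation of $M_n(A_j)$. These two representations agree on $M_n(D)$, and in particular on $M_n(\C)$. So they are the amplifications of representations of $A_1,A_2$ which agree on $D$, and they define a representation of $M_n(P)$. The cyclic vector of $K_0$ gives the required state.
\end{proof}

In particular $A_1$ and $A_2$ embed in $P$. For $D=\C$, the next formula is the usual description of the coproduct of two operator systems (see \cite{Ka}, where coproducts are also related to Riesz interpolation).

\begin{prop}\label{edge}
For self-adjoint $a_i\in M_n(A_i)$, one has in $M_n(P)$
\begin{align*}
\mu(a_2-a_1)&=\min\{\varphi_2(a_2)-\varphi_1(a_1):\varphi_1,\varphi_2\text{ compatible}\}\\
&=\sup\{\mu(d-a_1)+\mu(a_2-d): d=d^*\in M_n(D)\}.
\end{align*}
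In particular, if $a_2-a_1>0$, there is $d\in M_n(D)$ with $a_1\leq d\leq a_2$.
\end{prop}
\begin{proof}
The first equality follows from Lemma~\ref{glue}. For arbitrary states $\varphi_i$ of $M_n(A_i)$ and self-adjoint $d\in M_n(D)$, set
$$g(\varphi_1,\varphi_2;d)=\varphi_1(d-a_1)+\varphi_2(a_2-d).$$
The supremum over $d$ is $\varphi_2(a_2)-\varphi_1(a_1)$ if the states are compatible, and $+\infty$ otherwise. The minimum over $(\varphi_1,\varphi_2)$ is $\mu(d-a_1)+\mu(a_2-d)$. The function $g$ is affine and continuous in $d$ and in the pair $(\varphi_1,\varphi_2)$, and this pair ranges over a compact convex set. So the minimax theorem (\cite{Si}) gives the second equality. Finally, if $\mu(d-a_1)+\mu(a_2-d)>0$, adding a suitable scalar to $d$ makes both terms nonnegative.
\end{proof}

From now on, $D\subset A_1,A_2$ are inclusions of $C(X)$-algebras. Then $P$ is a $C(X)$-algebra, and comparing representations gives
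\begin{equation}\label{fibrefull}
P_x=(A_1)_x\ast_{D_x}(A_2)_x\qquad(x\in X).
\end{equation}

\begin{defi}
For self-adjoint $a_i\in M_n(A_i)$, the \textit{interpolation set} $Z(a_1,a_2)$ is the set of those $y\in X$ for which some $d\in M_n(D_y)$ satisfies $(a_1)_y\leq d$ in $M_n((A_1)_y)$ and $d\leq(a_2)_y$ in $M_n((A_2)_y)$.
\end{defi}

By Proposition~\ref{edge} and (\ref{fibrefull}),
\begin{equation}\label{sandwich}
(a_2-a_1)_y>0\quad\Longrightarrow\quad y\in Z(a_1,a_2)\quad\Longrightarrow\quad(a_2-a_1)_y\geq0 .
\end{equation}

\begin{lem}\label{ultra}
Let $\omega$ be an ultrafilter on $X$ converging to $x$. Then $\rho_\omega$ is injective on $P_x$ if and only if, for all $n$, all self-adjoint $a_i\in M_n(A_i)$ and all $\eps>0$,
\begin{equation}\label{Iomega}
Z(a_1,a_2)\in\omega\quad\Longrightarrow\quad x\in Z(a_1-\eps,a_2+\eps).
\end{equation}
This holds whenever $A_1,A_2$ are continuous at $x$ and $\rho_\omega(D_x)=\prod_\omega D_y$.
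\end{lem}
\begin{proof}
If $Z(a_1,a_2)\in\omega$, then $\rho_\omega((a_2-a_1)_x)\geq0$ by (\ref{sandwich}). If $\rho_\omega$ is injective, it follows that $(a_2-a_1)_x\geq0$, and (\ref{sandwich}) gives $x\in Z(a_1-\eps,a_2+\eps)$.

Conversely, assume (\ref{Iomega}), and suppose that $\rho_\omega((a_2-a_1)_x)\geq0$. For $\eps>0$ we have $(a_2-a_1)_y>-2\eps$ for $\omega$-almost all $y$, so $Z(a_1-\eps,a_2+\eps)\in\omega$. Hence $x\in Z(a_1-2\eps,a_2+2\eps)$ and $(a_2-a_1)_x\geq-4\eps$. Thus $(a_2-a_1)_x\geq0$. Lemma~\ref{lin}, applied to $\pi(c)=\rho_\omega(c_x)$ and $\pi'(c)=c_x$, shows that $\rho_\omega$ is isometric on $P_x$.

For the last assertion, suppose that $Z(a_1,a_2)\in\omega$. Choose an interpolating element $d(y)$ at each point of this set, and put $d(y)=0$ elsewhere. The inequalities $(a_1)_y\leq d(y)\leq(a_2)_y$ force $\|d(y)\|\leq\max(\|a_1\|,\|a_2\|)$. So $(d(y))_y$ defines a self-adjoint element of $M_n(\prod_\omega D_y)$, which is $\rho_\omega(d)$ for some $d\in M_n(D_x)$. As $\rho_\omega$ is injective on $(A_1)_x$ and on $(A_2)_x$, we get $(a_1)_x\leq d\leq(a_2)_x$.
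\end{proof}

\begin{thm}\label{criterion}
Let $D\subset A_1,A_2$ be $C(X)$-algebras and let $x\in X$. The following assertions are equivalent.
\begin{itemize}
\item[$\alpha')$] The $C(X)$-algebra $A_1\ast_DA_2$ is continuous at $x$.
\item[$\beta')$] For all $n\geq1$ and all self-adjoint $a_i\in M_n(A_i)$ with $x\in\overline{Z(a_1,a_2)}$, one has $x\in Z(a_1-\eps,a_2+\eps)$ for every $\eps>0$.
\end{itemize}
They hold if $A_1,A_2$ are continuous at $x$ and $\dim D_y$ is finite and constant for $y$ in a neighbourhood of $x$.
\end{thm}
\begin{proof}
The point $x$ lies in the closure of a set if and only if this set belongs to an ultrafilter converging to $x$. So the equivalence follows from Lemma~\ref{ultra}. Under the last hypothesis, $\rho_\omega:D_x\to\prod_\omega D_y$ is an injective linear map between spaces of the same finite dimension, for every $\omega$ converging to $x$. It is therefore onto, and Lemma~\ref{ultra} applies again.
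\end{proof}

\begin{ex}
Finiteness of the dimension alone is not enough. Let $X=[0,1]$, $A=C(X;\C^2)$ and $D=\{a\in A:a(0)\in\C1\}$. In $A\ast_DA$, the two copies of the constant projection $(1,0)$ agree at every $y>0$, but they differ in the fibre $\C^2\ast_\C\C^2$ at $0$.
\end{ex}

To prove converses, we need continuous bundles in which given fields of states of $D$ are implemented by projections.

\begin{lem}\label{test}
Let $D$ be a separable continuous $C(X)$-algebra and let $\sigma_1,\sigma_2:M_n(D)\to C(X)$ be unital positive $C(X)$-linear maps. There are a separable continuous $C(X)$-algebra $B\supset D$ and projections $q_1,q_2\in M_n(B)$, nonzero in every fibre, such that
\begin{equation}\label{jones}
q_i\,d\,q_i=\sigma_i(d)\,q_i\qquad(d\in M_n(D)).
\end{equation}
Moreover, $B$ has a conditional expectation onto $D$ which is nondegenerate on every fibre, and $B$ is nuclear if $D$ is.
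\end{lem}
\begin{proof}
The map $\sigma_i$ has commutative range, so it is completely positive. Let $\widetilde G_i$ be the Hilbert $D$-module obtained by separation and completion of $M_n(D)\odot D$ for the inner product $\langle a\ot b,a'\ot b'\rangle=b^*\sigma_i(a^*a')b'$, and put $\xi_i=1\ot1$. The algebra $M_n(D)$ acts on the left and $\langle\xi_i,d\xi_i\rangle=\sigma_i(d)$. Using matrix units, write $\widetilde G_i=G_i^n$, where $G_i$ is a Hilbert $D$-module with a left action of $D$. Let $D$ act diagonally on
$$M=\ell^2(D)\oplus G_1\oplus G_2,$$
and set $B=D+\K(M)\subset\L(M)$. As $\sigma_i$ is $C(X)$-linear, the left and right actions of $C(X)$ on $M$ agree. So $B$ is a separable $C(X)$-algebra, and $b\mapsto b(x)\in\L(M_x)$ factors through $B_x$. The projections $q_i=\theta_{\xi_i,\xi_i}\in\K(M^n)\subset M_n(B)$ satisfy (\ref{jones}), and $q_i(x)$ fixes the unit vector $(\xi_i)_x$.

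We claim that $B_x$ acts faithfully on $M_x$. Let $b=d+k$, with $d\in D$ and $k\in\K(M)$, satisfy $b(x)=0$. If $(e_m)$ is the canonical basis of $\ell^2(D)$, then $d=\lim_m\langle e_m,be_m\rangle$. Hence $d_x=0$, and so $k(x)=0$. For $\zeta,\eta\in M$ and $0\leq f\leq 1$ in $C(X)$,
$$\|fk\theta_{\zeta,\eta}\|\leq\|f\langle k\zeta,k\zeta\rangle\|^{1/2}\|\eta\| .$$
Since $\langle k\zeta,k\zeta\rangle_x=0$, formula (\ref{fibrenorm}) gives $(k\theta_{\zeta,\eta})_x=0$. It follows that $(kk^*)_x=0$, whence $b_x=0$.

Thus $\|b_x\|=\|b(x)\|$, and $B$ is continuous by Lemma~\ref{module}. The map $b\mapsto\langle e_1,be_1\rangle$ is a conditional expectation onto $D$. As $Be_1=M$, its GNS module at $x$ is $M_x$, on which $B_x$ acts faithfully. Finally $B/\K(M)\cong D$ and $\K(M)$ is Morita equivalent to $D$, which gives the assertion on nuclearity.
\end{proof}

By (\ref{jones}), a state $\psi$ of $M_n(B_y)$ with $\psi((q_i)_y)=1$ satisfies
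\begin{equation}\label{forced}
\psi(d_y)=\sigma_i(d)(y)\qquad(d\in M_n(D)).
\end{equation}
The same holds for states of any larger \cst-algebra.

\begin{thm}\label{amalgam}
Let $D$ be a separable continuous $C(X)$-algebra and let $x\in X$ be a point which is not isolated. The following assertions are equivalent.
\begin{itemize}
\item[$\alpha)$] The function $y\mapsto\dim D_y$ is finite and constant near $x$.
\item[$\beta)$] For all continuous $C(X)$-algebras $A_1,A_2\supset D$, the product $A_1\ast_DA_2$ is continuous at $x$.
\item[$\gamma)$] For every separable continuous $C(X)$-algebra $B\supset D$ with a fibrewise nondegenerate conditional expectation onto $D$, the product $B\ast_DB$ is continuous at $x$.
\end{itemize}
If $D$ is nuclear, it suffices to consider nuclear $B$ in $\gamma)$.
\end{thm}
\begin{proof}
Theorem~\ref{criterion} gives $\alpha)\Rightarrow\beta)$, and $\beta)\Rightarrow\gamma)$ is trivial. Assume that $\alpha)$ fails. Note that $X$ is metrizable, because $C(X)\subset D$.

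\smallskip\noindent\textit{Step 1. There are distinct points $y_k\neq x$ converging to $x$, states $s_k,t_k$ of $D_{y_k}$ and a state $s$ of $D_x$ such that $\|s_k-t_k\|=2$, while $s_k\to s$ and $t_k\to s$ in $\Sigma(D)$.}

Choose finite-dimensional real spaces $V_1\subset V_2\subset\cdots$ of self-adjoint elements of $D$, containing $1$, such that $d\mapsto d_x$ is injective on each $V_k$ and maps $\bigcup_kV_k$ onto a dense subset of the self-adjoint part of $D_x$. The sequence is eventually constant if $D_x$ is finite-dimensional.

Finitely many elements of $D$ which are linearly independent at $x$ remain so near $x$, by continuity of $D$ and compactness of the unit sphere of their span. If $\dim D_x=\infty$, we therefore have $\dim D_y>\dim V_k$ for all $y$ near $x$. If $\dim D_x<\infty$, we have $\dim D_y\geq\dim D_x\geq\dim V_k$ near $x$, and the first inequality is strict at points arbitrarily close to $x$ since $\alpha)$ fails. As $x$ is not isolated, we obtain in both cases distinct points $y_k\neq x$, with $y_k\to x$ and $\dim D_{y_k}>\dim V_k$.

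By the Hahn--Banach theorem, some hermitian functional of norm $2$ on $D_{y_k}$ vanishes on the image of $V_k$. It vanishes at $1$, so the two terms of its Jordan decomposition $s_k-t_k$ are states. Passing to a subsequence, we may assume that $(s_k)$ and $(t_k)$ converge in the compact metrizable space $\Sigma(D)$. The limits are states of $D_x$ which agree on every $V_k$, so they are equal.

\smallskip\noindent\textit{Step 2. Assertion $\gamma)$ fails.}

Let $\sigma_1,\sigma_2:D\to C(X)$ be given by Lemma~\ref{states}(ii) for the sequences $(s_k)$ and $(t_k)$. Let $B,q_1,q_2$ be as in Lemma~\ref{test}, with $n=1$. In $P=B\ast_DB$, we take $q_1$ from the first copy of $B$ and $q_2$ from the second.

Choose states $\psi_i$ of $B_x$ with $\psi_i((q_i)_x)=1$. By (\ref{forced}), both restrict to $s$ on $D_x$. Lemma~\ref{glue} gives a state of $P_x$ which takes the value $1$ on both projections. Its GNS vector is fixed by both, so
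$$\|(q_1q_2)_x\|=1 .$$

Now work in the fibre $P_{y_k}$, and let $\eps>0$. Since $\|s_k-t_k\|=2$, there is $h\in D_{y_k}$ with $0\leq h\leq1$, $s_k(1-h)\leq\eps$ and $t_k(h)\leq\eps$. By (\ref{jones}),
$$\|q_1(1-h)\|^2\leq\|q_1(1-h)q_1\|\leq\eps,\qquad\|hq_2\|^2\leq\|q_2hq_2\|\leq\eps .$$
As $q_1q_2=q_1(1-h)q_2+q_1hq_2$, we get $\|q_1q_2\|\leq2\sqrt\eps$ in this fibre. Hence $(q_1q_2)_{y_k}=0$ for every $k$, and $P$ is not continuous at $x$.
\end{proof}

For instance, a constant amalgam $C([0,1];D_0)$ with $D_0$ separable always gives continuous products if $D_0$ is finite-dimensional, and in no other case. Neither commutativity of $D_0$ nor nuclearity of the factors restores continuity.

We next fix one factor as well as the amalgam.

\begin{thm}\label{onesided}
Let $D\subset A$ be continuous $C(X)$-algebras, and consider the following assertions.
\begin{itemize}
\item[$\alpha'')$] For every $n$, the restriction map $r:\Sigma(M_n(A))\to\Sigma(M_n(D))$ is open.
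\item[$\beta'')$] For every continuous $C(X)$-algebra $B\supset D$, the product $A\ast_DB$ is continuous.
\end{itemize}
Then $\alpha'')\Rightarrow\beta'')$. The converse holds if $X$ is perfect and $D$ is separable.
\end{thm}
\begin{proof}
$\alpha'')\Rightarrow\beta'')$. We check assertion $\beta')$ of Theorem~\ref{criterion}. Let $a\in M_n(A)$ and $b\in M_n(B)$ be self-adjoint, and suppose that $x\notin Z(a-\eps,b+\eps)$ for some $\eps>0$. Then $\mu((b-a)_x)<0$ by (\ref{sandwich}). Proposition~\ref{edge} gives compatible states $\varphi,\psi$ of $M_n(A_x),M_n(B_x)$ and a real number $t$ with $\psi(b)<t<\varphi(a)$. The sets
\begin{align*}
U&=\{\varphi'\in\Sigma(M_n(A)):\varphi'(a)>t\},\\
V&=\{\psi'\in\Sigma(M_n(B)):\psi'(b)<t,\ \psi'|_{M_n(D)}\in r(U)\}
\end{align*}
are open, and $\psi\in V$. By Lemma~\ref{states}(i), $p(V)$ is a neighbourhood of $x$. Over each $y\in p(V)$ there are compatible states with $\psi'(b)<\varphi'(a)$, so $y\notin Z(a,b)$. Thus $x\notin\overline{Z(a,b)}$.

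\smallskip
$\beta'')\Rightarrow\alpha'')$. Suppose that $r$ is not open for some $n$. By regularity of $\Sigma(M_n(A))$, there are a state $\varphi$ and an open set $U\ni\varphi$ such that the compact set $r(\overline U)$ is not a neighbourhood of $s=r(\varphi)$. Put $x=p(s)$. Every open neighbourhood of $s$ meets the complement of $r(\overline U)$ in a nonempty open set. The image of this set in $X$ is open by Lemma~\ref{states}(i), hence infinite as $X$ is perfect. Since $\Sigma(M_n(D))$ is metrizable, we can choose $s_k\to s$ with $s_k\notin r(U)$, such that the points $y_k=p(s_k)$ are distinct and different from $x$.

Let $\sigma:M_n(D)\to C(X)$ be given by Lemma~\ref{states}(ii). Let $B$ and $q=q_1$ be given by Lemma~\ref{test} for $\sigma_1=\sigma_2=\sigma$. By $\beta'')$, the bundle $P=A\ast_DB$ is continuous. For $\Psi\in\Sigma(M_n(P))$ with $\Psi(q)>0$, the state $\Psi^q=\Psi(q\,\cdot\,q)/\Psi(q)$ lies over the same point of $X$ and depends continuously on $\Psi$. So the set
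$$W=\{\Psi\in\Sigma(M_n(P)):\Psi(q)>0,\ \Psi^q|_{M_n(A)}\in U\}$$
is open. By (\ref{forced}), a state of $M_n(B_x)$ with value $1$ at $q_x$ is compatible with $\varphi$. Their common extension $\Psi$ satisfies $\Psi^q=\Psi$, so it belongs to $W$. Hence $p(W)$ is a neighbourhood of $x$, and some $\Psi'\in W$ lies over some $y_k$. By (\ref{forced}), $(\Psi')^q$ restricts to $s_k$ on $M_n(D)$. This contradicts $s_k\notin r(U)$.
\end{proof}

The last result of this section shows that separability cannot be omitted from the implication $\beta)\Rightarrow\alpha)$ of Theorem~\ref{amalgam}. A product $\prod_{k\in\N}A_k$ of unital \cst-algebras is a continuous $C(\beta\N)$-algebra. By (\ref{fibrenorm}), its fibre at $\omega\in\beta\N$ is $\prod_\omega A_k$.

\begin{cor}\label{betaN}
Let $D=\prod_kD_k$, where the $D_k$ are arbitrary unital \cst-algebras. Then $A_1\ast_DA_2$ is continuous for all continuous $C(\beta\N)$-algebras $A_1,A_2\supset D$. In particular, for all inclusions $D_k\subset A_{1,k},A_{2,k}$ and all $\omega\in\beta\N$, the canonical map
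$${\textstyle\bigl(\prod_\omega A_{1,k}\bigr)\ast_{\prod_\omega D_k}\bigl(\prod_\omega A_{2,k}\bigr)\longrightarrow\prod_\omega\bigl(A_{1,k}\ast_{D_k}A_{2,k}\bigr)}$$
is injective.
\end{cor}
\begin{proof}
An ultrafilter $\omega$ on $\N$ generates an ultrafilter on $\beta\N$ which converges to the point $\omega$, and $D_\omega\to\prod_\omega D_k$ is onto. By Lemma~\ref{ultra}, $\|c_\omega\|=\lim_\omega\|c_k\|$ for all $c\in A_1\ast_DA_2$. The right-hand side is a continuous function of $\omega$. For the second assertion, take $A_i=\prod_kA_{i,k}$ and use (\ref{fibrefull}).
\end{proof}

\section{The reduced amalgamated free product}\label{red}
Voiculescu's reduced product (\cite{Voi}) is defined for nondegenerate conditional expectations. This property does not pass to fibres. We therefore use the \textit{vertex-reduced} product of Fima and Germain (\cite{FiGe}), which is defined for arbitrary conditional expectations and agrees with Voiculescu's product for nondegenerate ones.

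\begin{thm}\label{redthm}
Let $D\subset A_1,A_2$ be $C(X)$-algebras, let $E_i:A_i\to D$ be arbitrary conditional expectations, and let $R$ be the vertex-reduced product of $(A_1,E_1)$ and $(A_2,E_2)$ over $D$. Then, for every $x\in X$:
\begin{enumerate}
\item[(i)] the fibre $R_x$ is canonically the vertex-reduced product of $((A_1)_x,(E_1)_x)$ and $((A_2)_x,(E_2)_x)$ over $D_x$;
\item[(ii)] $R$ is continuous at $x$ if and only if $A_1$ and $A_2$ are.
\end{enumerate}
In particular, Voiculescu's reduced product of two continuous $C(X)$-algebras over a common $C(X)$-subalgebra is always continuous.
\end{thm}

We first recall the construction, for any inclusions $D\subset A_i$ with conditional expectations $E_i$. Write the GNS module of $E_i$ as $H_i=D\oplus H_i^\circ$. Let $N_j$ be the direct sum of the modules
$$H_{i_1}^\circ\ot_D\cdots\ot_DH_{i_m}^\circ\qquad(m\geq1,\ i_1\neq i_2\neq\cdots\neq i_m=j).$$
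The full product $P$ acts on the Fock module $F=D\oplus N_1\oplus N_2$ by Voiculescu's representation $\lambda_0$, and the $D$-corner of $\lambda_0(a)$ is $E_i(a)$ for $a\in A_i$. In what follows $\{j,k\}=\{1,2\}$. The submodules $D\oplus N_j$ and $N_k$ are invariant under $\lambda_0(A_j)$. On the Hilbert $A_j$-module
$$F_j=(D\oplus N_k)\ot_DA_j=A_j\oplus(N_k\ot_DA_j)$$
we can thus define a representation $\lambda_j$ of $P$ by
\begin{equation}\label{vertex}
\begin{aligned}
\lambda_j(a)&=a\oplus(\lambda_0(a)|_{N_k}\ot1)&&(a\in A_j),\\
\lambda_j(a)&=\lambda_0(a)|_{D\oplus N_k}\ot1&&(a\in A_k).
\end{aligned}
\end{equation}
The vertex-reduced product is $R=\lambda(P)$, where $\lambda=\lambda_1\oplus\lambda_2$. It contains $A_1$ and $A_2$. The canonical unitary
\begin{equation}\label{induce}
F_j\ot_{A_j}H_j\cong(D\oplus N_k)\ot_DH_j\cong F
\end{equation}
carries $\lambda_j\ot1$ to $\lambda_0$, and carries $A_j\ot_{A_j}H_j$ to the submodule $H_j$ of $F$. So $\lambda_0$ factors through $\lambda$. If both $E_j$ are nondegenerate, the maps $T\mapsto T\ot1$ on $\L(F_j)$ are injective, and $R\cong\lambda_0(P)$ is Voiculescu's product.

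For $c>0$ in $M_n(A_i)$, put
$$S_i(c)=E_i(c^{-1})^{-1}\in M_n(D).$$
The following proposition takes the place of Proposition~\ref{edge}. It is a formula for the edge of the spectrum in the spirit of Lehner's (\cite{Le}). The projections used in part (i) are those of Hasegawa (\cite{Has}), and the elements $w_i$ in part (ii) come from Voiculescu's operator-valued subordination (\cite{Voi2}).

\begin{prop}\label{rededge}
Let $a_i\in M_n(A_i)$ be self-adjoint and let $t\in\R$.
\begin{enumerate}
\item[(i)] Suppose that self-adjoint $w_1,w_2\in M_n(D)$ satisfy
\begin{equation}\label{cert}
a_i+w_i>0,\qquad S_i(a_i+w_i)\geq w_1+w_2+t\qquad(i=1,2).
\end{equation}
Then $\lambda(a_1+a_2)\geq t$.
\item[(ii)] If $\lambda(a_1+a_2)>t$, then (\ref{cert}) has a solution with $S_i(a_i+w_i)=w_1+w_2+t$ for $i=1,2$.
\end{enumerate}
\end{prop}
\begin{proof}
Replacing $a_1$ by $a_1-t$ and $w_1$ by $w_1+t$, we may assume that $t=0$. We write the proof for $n=1$. For general $n$, replace each module by the direct sum of $n$ copies.

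(i) Fix $j$ and omit $\lambda_j$ from the notation. Let $p_j\in\L(F_j)$ be the projection onto the sum of the words in $N_k\ot_DA_j$ whose first letter is $k$, and let $p_k=1-p_j$. Both projections commute with $D$. An element of $\ker E_i$ sends the range of $p_i$ into the words whose first letter is $i$, and these are orthogonal to that range. Hence
$$p_i\,a\,p_i=E_i(a)\,p_i\qquad(a\in A_i,\ i=1,2).$$
Put $c_i=a_i+w_i$ and $z_i=c_i^{-1/2}p_iS_i(c_i)^{1/2}$. Then $z_i^*z_i=p_i$. So $z_iz_i^*\leq1$, which means that $S_i(c_i)p_i\leq c_i$. Therefore
$$a_1+a_2+w_1+w_2\geq S_1(c_1)p_1+S_2(c_2)p_2\geq(w_1+w_2)(p_1+p_2)=w_1+w_2 .$$
Thus $\lambda_j(a_1+a_2)\geq0$ for $j=1,2$.

(ii) Recall that if $\left[\begin{smallmatrix}e&v^*\\v&Q\end{smallmatrix}\right]>0$, then $Q>0$, the Schur complement $e-v^*Q^{-1}v$ is positive and invertible, and its inverse is the upper left corner of the inverse matrix.

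Put $T=a_1+a_2$ and $e_i=E_i(a_i)$. Let $v_i:D\to N_i$ be the corresponding corner of $\lambda_0(a_i)$, and let $T_i$ be the compression of $\lambda_0(T)$ to $N_i$. By the invariance properties above and (\ref{vertex}),
$$\lambda_0(T)=\begin{bmatrix}e_1+e_2&v_1^*&v_2^*\\v_1&T_1&0\\v_2&0&T_2\end{bmatrix},\qquad
\lambda_j(T)=\begin{bmatrix}a_j+e_k&v_k^*\ot1\\v_k\ot1&T_k\ot1\end{bmatrix}.$$
All these operators are positive and invertible, because $\lambda(T)>0$. Define
$$w_j=e_k-v_k^*T_k^{-1}v_k\in\L(D)=D .$$
The first matrix shows that $w_1+w_2>0$ and that the $D$-corner of $\lambda_0(T)^{-1}$ is $(w_1+w_2)^{-1}$. The second shows that $a_j+w_j>0$ and that the $A_j$-corner of $\lambda_j(T)^{-1}$ is $(a_j+w_j)^{-1}$. By (\ref{induce}), the $D$-corner of $\lambda_0(T)^{-1}$ is then also equal to $E_j((a_j+w_j)^{-1})$. Hence $S_j(a_j+w_j)=w_1+w_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{redthm}]
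The maps $E_i$ are $C(X)$-linear, so they induce conditional expectations $(E_i)_y$. Let $\lambda^y=\lambda_1^y\oplus\lambda_2^y$ be the associated representation of $P_y$. The quotient map sends $\ker E_i$ onto $\ker(E_i)_y$. The inner products of elementary tensors in $F_j$, and the actions (\ref{vertex}) on them, are given by finitely many products and expectations. Hence $(F_j)_y$ is the module of $\lambda_j^y$, and $\lambda_j(c)(y)=\lambda_j^y(c_y)$ for $c\in P$. Set $\nu_c(y)=\|\lambda^y(c_y)\|$. By Lemma~\ref{module},
\begin{equation}\label{supnu}
\|\lambda(c)\|=\sup_y\nu_c(y).
\end{equation}

\smallskip\noindent\textit{Step 1. The function $\nu_c$ is upper semicontinuous.}

Let $a_i\in M_n(A_i)$ be self-adjoint with $\lambda^x((a_1+a_2)_x)\geq0$, and let $\eps>0$. Apply Proposition~\ref{rededge}(ii) in the fibre at $x$, with $t=-\eps$, and lift the solution to self-adjoint elements $w_1,w_2\in M_n(D)$. Choose $\delta>0$ with $(a_i+w_i)_x>\delta$ for $i=1,2$, and define $c_i=\max(a_i+w_i,\delta)$ by functional calculus. For $y$ near $x$ we have $(a_i+w_i)_y>\delta$, so that $(c_i)_y=(a_i+w_i)_y$. The element
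$$S_i(c_i)-w_1-w_2+\eps\in M_n(D)$$
vanishes at $x$, so it has norm at most $\eps$ in the nearby fibres. Thus (\ref{cert}) holds in these fibres with $t=-2\eps$. Proposition~\ref{rededge}(i) gives $\lambda^y((a_1+a_2)_y)\geq-2\eps$ for all $y$ near $x$.

For an ultrafilter $\omega$ converging to $x$, Lemma~\ref{lin} now applies to $\pi(c)=\lambda^x(c_x)$ and $\pi'(c)=(\lambda^y(c_y))_y\in\prod_\omega\lambda^y(P_y)$. It yields $\lim_\omega\nu_c(y)\leq\nu_c(x)$.

\smallskip\noindent\textit{Step 2. Assertions (i) and (ii) hold.}

Let $f$ range over the functions in (\ref{fibrenorm}). By (\ref{supnu}), Step~1 and Urysohn's lemma,
$$\|\lambda(c)_x\|=\inf_f\|\lambda(fc)\|=\inf_f\sup_yf(y)\nu_c(y)=\nu_c(x).$$
This is (i). If $A_1,A_2$ are continuous at $x$, then $\nu_c$ is also lower semicontinuous at $x$ by Lemma~\ref{module}, so $R$ is continuous at $x$. The converse holds because $A_1,A_2$ are $C(X)$-subalgebras of $R$.
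\end{proof}

An ultraproduct of faithful conditional expectations may be degenerate. The theorem nevertheless gives the reduced counterpart of Corollary~\ref{betaN}.

\begin{cor}
For $k\in\N$, let $R_k$ be the reduced (or vertex-reduced) product of $(A_{1,k},E_{1,k})$ and $(A_{2,k},E_{2,k})$ over $D_k$, and let $\omega\in\beta\N$. The \cst-subalgebra of $\prod_\omega R_k$ generated by $\prod_\omega A_{1,k}$ and $\prod_\omega A_{2,k}$ is their vertex-reduced product over $\prod_\omega D_k$, for the ultraproduct expectations.
\end{cor}
\begin{proof}
Apply Theorem~\ref{redthm} to the continuous $C(\beta\N)$-algebras $\prod_kD_k\subset\prod_kA_{i,k}$. By (ii) the map $R_\omega\to\prod_\omega R_k$ is injective, and (i) identifies $R_\omega$.
\end{proof}

\begin{ex}
Vertex-reduced fibres already occur for $D=C(X)$ and faithful expectations. Let $X=[0,1/2]$, $A_i=C(X;\C^2)$ and $E_i(f,g)(y)=yf(y)+(1-y)g(y)$. Then $R$ is Voiculescu's product. At $y=0$ both states are characters, and the image of the corresponding representation $\lambda_0$ is $\C$. By (\ref{vertex}) and Theorem~\ref{redthm}, however, $R_0\cong\C^3$.
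\end{ex}

\begin{rem}
Hasegawa proves a universal property for the \cst-algebra generated by a reduced product and the projections $p_1,p_2$, and notes that his arguments extend to vertex-reduced products (\cite{Has}). This suggests another route to Theorem~\ref{redthm}(i), through Cuntz--Pimsner algebras.
\end{rem}

\begin{rem}
Corollary~4.8 of \cite{Bl} asserts that, over a perfect metrizable base, the continuity of all reduced products with $A_1$ forces $A_1$ to be exact. This implication does not hold. By Theorem~\ref{redthm}, or already by \cite{Pi2}, the nonexact bundle $C([0,1];C^*(\mathbb F_2))$ is a counterexample. Theorem~4.1 of \cite{Bl} is not affected.
\end{rem}

\end{document}
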